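\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{mresult}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\conn}{\lambda_{\mathrm{max}}}
\newcommand{\ideal}[1]{\mathop{\downarrow}#1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mps}{\mathcal{L}(\mathcal{M},\leadsto)}
\newcommand{\wa}{\widetilde{\alpha}}

\title{Tight Approximation Bounds for Matroidal Prerequisite Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matroidal prerequisite system (MPS) constrains a sequence of decisions by a poset of prerequisites, which may be met through the span of a matroid. Streit and Garg introduced these systems and gave approximation algorithms in terms of two parameters, the largest rank $\Delta$ of a principal ideal and the largest matroid connectivity $\conn$. We determine the best possible dependence on both.

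For monotone submodular maximization we give a deterministic algorithm whose ratio is arbitrarily close to $\gamma_\Delta=(1-e^{-1/\Delta})^{-1}<\Delta+0.6$. The previous ratio was about $1.58\Delta^2$, and was randomized. We prove that for every fixed $\Delta$ it is NP-hard to beat $\gamma_\Delta$ for submodular objectives, or $\Delta$ for additive objectives, by any constant. We also improve the ratios $1+\conn$ and $2+\conn$ to $\max\{1,\conn/t\}$ in time $n^{O(t)}$, and show that this tradeoff is optimal up to constant factors given a rank oracle. Finally, a $\max\{\Delta,\conn\}^{1-\varepsilon}$-approximation is NP-hard. The earlier lower bound was $\min\{\Delta,\conn\}^{o(1)}$ and assumed the Gap Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}\label{sec:intro}

A decision often depends on a capability that many different earlier decisions, alone or together, could provide. Streit and Garg \cite{SG26} model this by a \emph{matroidal prerequisite system (MPS)}. It consists of a matroid $\mathcal{M}$ and a poset $(\Sigma,\leadsto)$ on an alphabet of $n$ letters. A feasible word is built one letter at a time and must stay independent. A letter may be appended when each of its prerequisites is already spanned, or would enlarge the span in the same way as the letter itself. The task is to find a feasible word whose letters maximize a nonnegative additive or monotone submodular objective.

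With an empty order this is optimization over a matroid, and with a free matroid every letter can be taken. Two parameters measure how far an instance is from these cases. Writing $r$ for the matroid rank and $\ideal y$ for the principal ideal of $y$, they are
\[
\Delta\triangleq\max_{y\in\Sigma}r(\ideal y),\qquad
\conn\triangleq\max_{X\subseteq\Sigma}\big(r(X)+r(\Sigma\setminus X)-r(\Sigma)\big).
\]
The main result of \cite{SG26} is a $\min\{\Delta,1+\conn\}$-approximation for additive objectives, together with a $(2+\conn)$-approximation and a randomized $\Delta^2(1-1/e-\delta)^{-1}$-approximation for submodular objectives. That paper also excludes $\min\{\Delta,\conn\}^{o(1)}$-approximations under the Gap Exponential Time Hypothesis (Gap-ETH). It leaves three questions. Can the submodular ratio be made to equal $1$ at $\conn=0$ and degrade gradually? Are sublinear ratios possible for additive objectives? How hard are submodular objectives?

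We answer all three. Let
\[
\gamma_\Delta\triangleq\frac{1}{1-e^{-1/\Delta}},\qquad\text{so that}\qquad \Delta+0.5<\gamma_\Delta<\Delta+0.6 .
\]

\begin{mresult}[Theorems~\ref{thm:delta} and~\ref{thm:conn}]\label{mr:alg}
Monotone submodular maximization over the feasible words of an MPS admits:
\begin{enumerate}
\item for every $\delta>0$, a $(1+\delta)\gamma_\Delta$-approximation, deterministically in time $2^{O(1/\delta^3)}\poly(n)$, or with high probability in time $\poly(n,1/\delta)$;
\item for every integer $t\ge1$, a deterministic $\max\{1,\conn/t\}$-approximation in time $n^{O(t)}$.
\end{enumerate}
\end{mresult}

The first item replaces a quadratic dependence on $\Delta$ by a linear one. The second improves both earlier bounds in $\conn$ already for $t=1$, and solves the problem exactly whenever $\conn$ is bounded. Our next result shows that the first item is optimal, and that so is the additive $\Delta$-approximation of \cite{SG26}.

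\begin{mresult}[Theorems~\ref{thm:np} and~\ref{thm:rank}]\label{mr:np}
For every $\varepsilon>0$, each of the following is NP-hard:
\begin{enumerate}
\item a $(\Delta-\varepsilon)$-approximation for additive maximization, for every fixed $\Delta\ge2$;
\item a $(\gamma_\Delta-\varepsilon)$-approximation for monotone submodular maximization, for every fixed $\Delta\ge1$;
\item a $\max\{\Delta,\conn\}^{1-\varepsilon}$-approximation for additive maximization.
\end{enumerate}
\end{mresult}

The hard instances are explicit. The matroid is a truncated transversal matroid given by its bipartite graph, the poset is a disjoint union of stars, and the objective has $0/1$ weights or is a coverage function. The change of assumption also matters, since preprints of October 2026 refute ETH and hence Gap-ETH (see \cite{BDF26} and the revised version of \cite{Man17}).

For $\conn$ there is no single threshold, as every ratio $\conn/t$ is attainable in polynomial time. In the oracle model, where all of these algorithms operate, we determine the price of $t$.

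\begin{mresult}[Theorem~\ref{thm:oracle}]\label{mr:oracle}
Fix positive integers $t,d,\Lambda$. A randomized algorithm for additive maximization that makes $O(n^t)$ rank queries has ratio at least $\frac14\min\{d,\Lambda/t\}$ on instances with $\Delta\le d$ and $\conn\le\Lambda$. In particular, no algorithm with polynomially many queries has ratio $o(\conn)$.
\end{mresult}

Thus the best ratio achievable in time $n^{\Theta(t)}$ is $\Theta(\max\{1,\min\{\Delta,\conn/t\}\})$ for both kinds of objective. We do not determine the constant in this tradeoff. For explicit instances our lower bound in $\conn$ is only $\conn^{1-\varepsilon}$; see Remark~\ref{rem:qp}.

\paragraph{Overview}
Sections~\ref{sec:related} and~\ref{sec:prelim} cover related work and background. Section~\ref{sec:scaffold} describes the sets of letters that fit into a feasible word in terms of a polymatroid $\rho$. Section~\ref{sec:delta} gives the algorithm for $\Delta$. Its main point is that the polytope of $\rho$, scaled by $1/\Delta$, can be rounded with no loss, although its vertices are fractional. Section~\ref{sec:conn} gives the algorithm for $\conn$. Section~\ref{sec:hard} turns an arbitrary polymatroid into an MPS with prescribed $\Delta$, and derives all of the lower bounds from this construction.

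\section{Related Work}\label{sec:related}

The closest work is \cite{SG26}, and we know of no later improvement of its bounds. We take from it the polymatroid $\rho$, the fill-in procedure, and the idea of using $\rho$ as a relaxation.

The sets that fit into a feasible word form a $\Delta$-system (Remark~\ref{rem:system}), so the greedy analysis of Fisher, Nemhauser and Wolsey \cite{FNW78} already yields the ratio $\Delta+1$. Feldman, Harshaw and Karbasi \cite{FHK17} proved oracle lower bounds of $k-\varepsilon$ and $\gamma_k-\varepsilon$ for $k$-extendible systems. These are the same numbers as ours, but they concern a different class of constraints and are not NP-hardness results. Other structured subclasses of $k$-systems are easier. For example, the threshold for weighted $k$-matroid intersection is $(1/4+o(1))k$ \cite{HM26}.

Our algorithm for $\Delta$ follows the pattern of continuous greedy and pipage rounding \cite{AS04,CCPV11}, with the greedy process stopped early as in \cite{FNS11}. The deterministic implementation adapts the method of Buchbinder and Feldman \cite{BF25} from matroids to polymatroids. Splitting a greedy solution into a few bundles, releasing letters from the bundles one at a time, and recursing on the smaller side first are their ideas. What we add is that pipage rounding on the scaled polytope ends at a vector whose whole support fits into a feasible word.

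When the polymatroid is a coverage function, the sequences we study are the legal sequences of Grundy covering \cite{BGM14}, also known as expanding sequences or semi-induced matchings. Chalermsook, Laekhanukit and Nanongkai \cite{CLN13} proved $n^{1-\varepsilon}$-hardness for these, and Theorem~\ref{thm:rank} transfers their graph product argument to an MPS. The coverage objective in Theorem~\ref{thm:np} is built from Feige's partition gadget \cite{Fei98}. The oracle bound hides a random set, in the manner of \cite{NW78,SF11}.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, $\chi_X$ for the characteristic vector of $X$, and $x(X)=\sum_{y\in X}x(y)$. The set of letters of a word $\alpha$ is $\wa$.

\paragraph{Submodularity}
The marginal return of $y$ against $X$ is $(f/X)(y)=f(X+y)-f(X)$. The function $f$ is \emph{submodular} if marginal returns do not increase as $X$ grows. Objectives are monotone, submodular and normalized ($f(\varnothing)=0$), which includes nonnegative additive functions.

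\paragraph{Polymatroids}
A \emph{polymatroid} $g$ on $N$ is an integer-valued, normalized, monotone submodular function. Its polytope is $P(g)=\{x\in\mathbb{R}_+^N\mid x(X)\le g(X)\text{ for all }X\subseteq N\}$. We use three standard facts \cite{Edm70,Sch03}. For $x\in P(g)$, the \emph{tight} sets, those with $x(X)=g(X)$, are closed under union. Submodular functions can be minimized in polynomial time, so membership in $P(g)$ can be tested efficiently. Finally, $Q\mapsto\min_{Z\subseteq Q}\big(g(Z)+|Q\setminus Z|\big)$ is the rank function of a matroid, said to be \emph{induced} by $g$.

\paragraph{Matroidal Prerequisite Systems}
Let $\mathcal{M}$ be a loopless matroid on $\Sigma$ with rank $r$ and span $\sigma$, and let $\leadsto$ be a strict partial order on $\Sigma$. The ideal generated by $X$ is $\ideal X$, and it contains $X$.

\begin{definition}[\cite{SG26}]
The language $\mps$ of \emph{feasible} words contains the empty word, and contains $\alpha z$ exactly when $\alpha$ is feasible, $z\notin\sigma(\wa)$, and every $y\leadsto z$ satisfies $y\in\sigma(\wa)$ or $\sigma(\wa+y)=\sigma(\wa+z)$. It is an \emph{MPS} if it satisfies the \emph{compatibility condition}: $\sigma(\wa)$ is an ideal for every feasible $\alpha$.
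\end{definition}

A feasible word is \emph{basic} if its letters form a basis of $\mathcal{M}$. Algorithms receive the poset explicitly, and oracles for $r$ and $f$. We let $\OPT$ be the maximum of $f(\wa)$ over feasible $\alpha$.

\section{Scaffolds and Fill-In}\label{sec:scaffold}

Fix an MPS and let $\rho(X)\triangleq r(\ideal X)$, which \cite{SG26} identifies as the \emph{greatest representation}. It is a polymatroid, because $\ideal(X\cup Y)=\ideal X\cup\ideal Y$ and $\ideal(X\cap Y)\subseteq\ideal X\cap\ideal Y$. Also $1\le\rho(y)\le\Delta$ for every letter $y$.

\begin{definition}
For a polymatroid $g$, a \emph{$g$-scaffold} is a set that has an ordering $y_1,\dots,y_k$ with $(g/\{y_1,\dots,y_{i-1}\})(y_i)>0$ for all $i$. The largest size of a $g$-scaffold is $\tau(g)$.
\end{definition}

By submodularity, subsets of scaffolds are scaffolds. Hence we can recognize and order a scaffold $X$ by repeatedly deleting any $y$ with $g(X-y)<g(X)$. The next lemma is essentially the fill-in lemma of \cite{SG26}. We include a direct proof.

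\begin{lemma}\label{lem:fill}
A set is contained in a feasible word if and only if it is a $\rho$-scaffold. Given a $\rho$-scaffold, a basic word containing it can be found in polynomial time.
\end{lemma}
\begin{proof}
If $\alpha$ is feasible, then $\ideal\wa\subseteq\sigma(\wa)$ by compatibility, so $\rho(\wa)=|\alpha|$. Applying this to every prefix shows that $\wa$ is a scaffold, and so are its subsets.

Conversely, let $y_1,\dots,y_k$ order a scaffold and put $X_i=\{y_1,\dots,y_i\}$. Suppose we have a feasible $\alpha$ with $X_{i-1}\subseteq\wa$ and $\sigma(\wa)=\sigma(\ideal X_{i-1})$. The gap $r(\wa\cup\ideal y_i)-r(\wa)$ equals $(\rho/X_{i-1})(y_i)\ge1$. While the gap is at least two, append a minimal letter of $\ideal y_i\setminus\sigma(\wa)$. Its prerequisites are all spanned, so this is feasible, and it lowers the gap by one.

When the gap is one, $y_i\notin\sigma(\wa)$, since otherwise the ideal $\sigma(\wa)$ would contain $\ideal y_i$. Moreover, every $y\in\ideal y_i\setminus\sigma(\wa)$ has $\sigma(\wa+y)=\sigma(\wa\cup\ideal y_i)$. So $\alpha y_i$ is feasible and its span is $\sigma(\ideal X_i)$. After treating $y_k$, append minimal unspanned letters until the word is basic.
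\end{proof}

It therefore suffices to maximize $f$ over $\rho$-scaffolds. From now on $O$ is the set of letters of an optimal basic word. Every singleton is a scaffold, so $f(\Sigma)\le n\cdot\OPT$.

\begin{remark}\label{rem:system}
A maximal scaffold $I$ inside a set $X$ has $\rho(I)=\rho(X)$, so $\rho(X)/\Delta\le|I|\le\rho(X)$. This says that the $\rho$-scaffolds form a $\Delta$-system.
\end{remark}

\section{Lossless Rounding of a Scaled Relaxation}\label{sec:delta}

We relax the problem to the vectors $x$ with $\Delta x\in P(\rho)$. Their coordinates are at most one, so they can be read as probabilities. We find a good such vector in Section~\ref{sec:frac} and round it in Section~\ref{sec:round}.

\begin{theorem}\label{thm:delta}
For every $\delta\in(0,1)$, a feasible word $\alpha$ with
\[
f(\wa)\ge(1-\delta)(1-e^{-1/\Delta})\cdot\OPT
\]
can be found deterministically in time $2^{O(1/\delta^3)}\poly(n)$, or with high probability in time $\poly(n,1/\delta)$.
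\end{theorem}

\subsection{The Fractional Solution}\label{sec:frac}

Put $\ell=\lceil2/\delta\rceil$, $k=\ell^2$ and $p=1/(k\Delta)$. Algorithm~\ref{alg:frac} runs in $k$ phases, and phase $j$ builds sets $T_{j,1},\dots,T_{j,\ell}$ called \emph{bundles}. Each bundle is \emph{active} independently with probability $p$. Let $Q_j$ be the union of the active bundles of the first $j$ phases, with $Q_0=\varnothing$.

\begin{algorithm}[ht]
\caption{Greedy Construction of Bundles}\label{alg:frac}
\DontPrintSemicolon
\For{$j=1,\dots,k$}{
 let $h_j(X)=\E[f(Q_{j-1}\cup X)-f(Q_{j-1})]$\;
 $\mu_j\gets0$ and $T_{j,1},\dots,T_{j,\ell}\gets\varnothing$\;
 \For{$r(\Sigma)$ rounds}{
  choose $(y,i)$ maximizing $(h_j/T_{j,i})(y)$ subject to $\mu_j+\chi_{\{y\}}\in P(\rho)$\;
  $T_{j,i}\gets T_{j,i}\cup\{y\}$ and $\mu_j\gets\mu_j+\chi_{\{y\}}$\;
 }
}
\Return{the bundles and $x=p\sum_{j,i}\chi_{T_{j,i}}$}
\end{algorithm}

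A letter may be chosen several times in one phase. Since $\sum_i\chi_{T_{j,i}}\le\mu_j\in P(\rho)$, we have $\Delta x\le\frac1k\sum_j\mu_j$, and hence $\Delta x\in P(\rho)$.

\begin{lemma}\label{lem:split}
Every round has a valid choice, and $\sum_{i}h_j(T_{j,i})\ge(1-1/\ell)\,h_j(O)$ for every phase $j$.
\end{lemma}
\begin{proof}
We drop the index $j$ and put $R=r(\Sigma)=|O|$. At the start of round $t$, the vector $\mu$ is integral with $\mu(\Sigma)=t-1$. Each letter that cannot be added to $\mu$ lies in a tight set, so all such letters lie in one tight set $Z$. A set $O'\subseteq O$ of size $t$ cannot be contained in $Z$, as that would give
\[
t=r(O')\le\rho(Z)=\mu(Z)\le t-1 .
\]
Thus some letter of $O'$ can be added in round $t$. Applying this for $t=R,\dots,1$ orders $O$ as $o_1,\dots,o_R$ so that $o_t$ can be added in round $t$.

Let $G=\sum_ih(T_i)$ at the end of the phase, which is the sum of the gains of all rounds. The function $h$ is monotone and submodular. So for every $i$, the gain of round $t$ is at least $(h/T_i)(o_t)$, where $T_i$ is the final bundle. Summing over $t$ gives $G\ge h(O)-h(T_i)$. Averaging over $i$ gives $G\ge h(O)-G/\ell$, and the bound follows.
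\end{proof}

\begin{lemma}\label{lem:frac}
$\E f(Q_k)\ge(1-\delta)(1-e^{-1/\Delta})\cdot\OPT$.
\end{lemma}
\begin{proof}
A given bundle is the only active one of its phase with probability $p(1-p)^{\ell-1}\ge p(1-1/\ell)$. These events are disjoint and independent of $Q_{j-1}$. By Lemma~\ref{lem:split} and monotonicity,
\[
\E f(Q_j)-\E f(Q_{j-1})\ge p(1-1/\ell)^2h_j(O)\ge p(1-\delta)\big(\OPT-\E f(Q_{j-1})\big).
\]
Since $kp=1/\Delta$, iterating gives $\E f(Q_k)\ge(1-e^{-(1-\delta)/\Delta})\OPT$. The lemma follows from the concavity of $z\mapsto1-e^{-z}$.
\end{proof}

\subsection{Rounding to a Scaffold}\label{sec:round}

During the rounding, each letter is \emph{bundled}, \emph{loose}, \emph{accepted} or \emph{discarded}. Initially all letters are bundled, and $x(y)$ changes only while $y$ is loose. Let $Q$ be the random set consisting of the accepted letters, the bundled letters that lie in an active bundle, and each loose letter $y$ independently with probability $x(y)$. We track the potential $\Phi=\E f(Q)$, which starts at $\E f(Q_k)$.

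We call Algorithm~\ref{alg:round} as $\textsc{Round}(\Sigma,\varnothing)$. In a call $\textsc{Round}(S,D)$ the sets $S$ and $D$ are disjoint, at most one letter of $S$ is loose, the other letters of $S$ are bundled, and
\begin{equation}\label{eq:inv}
\Delta\cdot x(X)\le\rho(D\cup X)-\rho(D)\qquad\text{for all }X\subseteq S.
\end{equation}

\begin{algorithm}[ht]
\caption{$\textsc{Round}(S,D)$}\label{alg:round}
\DontPrintSemicolon
discard every $y\in S$ with $x(y)=0$ and remove it from $S$\;\label{al:start}
\lIf{$|S|\le1$}{accept the letter of $S$, if any, and \Return}
make bundled letters of $S$ loose until exactly two letters $u,v\in S$ are loose\;
consider the segment of nonnegative vectors $x+\theta(\chi_{\{u\}}-\chi_{\{v\}})$ satisfying Eq.~\ref{eq:inv}, and move $x$ to the endpoint with larger $\Phi$\;\label{al:move}
\lIf{$x(u)=0$ or $x(v)=0$}{go to line~\ref{al:start}}
find $X\subseteq S$ that contains exactly one of $u,v$ and satisfies Eq.~\ref{eq:inv} with equality\;\label{al:tight}
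call $\textsc{Round}(X,D)$ and $\textsc{Round}(S\setminus X,D\cup X)$, the smaller of $X$ and $S\setminus X$ first\;
\end{algorithm}

\begin{lemma}\label{lem:round}
The accepted letters form a $\rho$-scaffold $I$ with $f(I)\ge\E f(Q_k)$. The rounding executes line~\ref{al:move} at most $2n$ times, and at most $2+\log_2n$ letters are loose at any time.
\end{lemma}
\begin{proof}
The set in line~\ref{al:tight} exists because $x$ is an endpoint of the segment and both $x(u)$ and $x(v)$ are positive. Eq.~\ref{eq:inv} is inherited by the call on $X$. For $Y\subseteq S\setminus X$, subtracting the equality for $X$ from the inequality for $X\cup Y$ gives Eq.~\ref{eq:inv} for the other call. A call changes $x$ only on its own letters, so the two calls do not interfere. Eq.~\ref{eq:inv} also gives $x(y)\le\rho(y)/\Delta\le1$, so $\Phi$ is always defined.

Order $I$ by placing the letters accepted within $X$ before those accepted within $S\setminus X$, at every split. If $y$ is accepted by a call $\textsc{Round}(S,D)$, then all letters preceding $y$ belong to $D$. Since $(\rho/D)(y)\ge\Delta\cdot x(y)>0$, submodularity shows that $I$ is a scaffold.

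Next we show that $\Phi$ never decreases. Discarding a letter with $x(y)=0$ has no effect, and accepting a letter cannot lower $\Phi$ by monotonicity. In line~\ref{al:move}, $\Phi$ is affine in each of $x(u)$ and $x(v)$, and the coefficient of $x(u)x(v)$ is nonpositive by submodularity. So $\Phi$ is convex along the segment, and one endpoint is at least as good as the current point.

It remains to consider making a letter $y$ loose, which does not change the distribution of $Q-y$. Put $W=(f/(Q-y))(y)$. Before the change, a union bound over the bundles containing $y$ gives
\[
\Phi-\E f(Q-y)\le\sum_{(j,i):\,y\in T_{j,i}}p\cdot\E[W\mid T_{j,i}\text{ is active}]\le x(y)\cdot\E W .
\]
The second inequality holds because activating a bundle only enlarges $Q-y$. After the change, $\Phi-\E f(Q-y)$ equals $x(y)\cdot\E W$. Hence $\Phi$ never decreases, and at the end it equals $f(I)$.

Each execution of line~\ref{al:move} is followed by a discard or a split, and there are at most $n$ of each. A call waiting for its turn holds one loose letter. Whenever a call is left waiting, the set being processed at least halves. So at most $\log_2n$ calls wait at once, and the current call holds at most two loose letters.
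\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Lemmas~\ref{lem:frac},~\ref{lem:round} and~\ref{lem:fill} give a word of the required value. The endpoints in line~\ref{al:move} and the set in line~\ref{al:tight} are found by minimizing $\rho(D\cup X)-\Delta\cdot x(X)$ over the sets $X\subseteq S$ that contain one prescribed letter of $\{u,v\}$ and avoid the other. All coordinates of $x$ remain integer multiples of $p$. Every expectation depends on at most $\ell^3+2+\log_2n$ independent coins, so it can be computed exactly with $O(2^{\ell^3}n)$ values of $f$. This proves the deterministic bound.

For the randomized bound, estimate each marginal return of $h_j$ and each value of $\Phi$ by sampling. The samples lie in $[0,n\cdot\OPT]$. By Hoeffding's inequality, $\poly(n,1/\delta)$ samples make all estimates accurate to within $\eta\cdot\OPT$ with high probability, where $\eta=\delta/(12n^2)$. Each comparison then loses at most $2\eta\cdot\OPT$.

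Lemma~\ref{lem:split} now loses at most $2n\eta\cdot\OPT$. As $kp\le1$, so does Lemma~\ref{lem:frac}. The rounding loses at most $4n\eta\cdot\OPT$. The total is at most $\delta\cdot\OPT/(2n)\le\delta(1-e^{-1/\Delta})\OPT$, so it suffices to run the algorithm with $\delta/2$ in place of $\delta$.
\end{proof}

\section{Enumeration Around a Basic Word}\label{sec:conn}

Small connectivity forces any two bases to be close. We use this to search near an arbitrary basic word.

\begin{theorem}\label{thm:conn}
For every integer $t\ge1$, a feasible word $\alpha$ with $f(\wa)\ge\OPT/\max\{1,\conn/t\}$ can be found deterministically in time $n^{6t+O(1)}$.
\end{theorem}
\begin{proof}
Let $B$ be the set of letters of any basic word. The candidates are all sets of size at most $3t$, and all sets obtained from $B$ by removing at most $3t$ letters and adding at most $3t$ letters. Take the most valuable candidate that is a $\rho$-scaffold, say of value $\mathrm{VAL}$, and fill it in by Lemma~\ref{lem:fill}.

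Both $B$ and $O$ are bases, and $O\setminus B$ is an independent subset of $\Sigma\setminus B$. Therefore
\[
|B\setminus O|=|O\setminus B|\le r(\Sigma\setminus B)=r(B)+r(\Sigma\setminus B)-r(\Sigma)\le\conn .
\]
If $\conn\le3t$, then $O$ is a candidate and the output is optimal. Otherwise, partition $O\setminus B$ into at most $\lceil\conn/(3t)\rceil$ sets of size at most $3t$. These sets and $B$ are candidates and scaffolds, and together they cover $O$. By monotonicity and subadditivity,
\[
\OPT\le\Big(1+\Big\lceil\frac{\conn}{3t}\Big\rceil\Big)\mathrm{VAL}\le\Big(2+\frac{\conn}{3t}\Big)\mathrm{VAL}\le\frac{\conn}{t}\cdot\mathrm{VAL}.\qedhere
\]
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

\subsection{From Polymatroids to Prerequisite Systems}

Let $g$ be a polymatroid on $N$ with $g(y)\ge1$ for all $y\in N$, and let $d\ge1$ be an integer. We build a language $\mathcal{L}_d(g)$ on $\Sigma=N\times[d]$, using a variant of the natural matroid of $g$ \cite{Hel74}. For $Q\subseteq\Sigma$, let $\overline{Q}$ be its projection to $N$. The matroid is the one induced by $Q\mapsto g(\overline Q)$. It is loopless and has rank function
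\begin{equation}\label{eq:rank}
r(Q)=\min_{Y\subseteq\overline{Q}}\Big(g(Y)+\big|Q\setminus(Y\times[d])\big|\Big).
\end{equation}
The only relations of the poset are $(y,j)\leadsto(y,d)$ for $j<d$. We call $(y,d)$ a \emph{top letter} and identify it with $y$. The \emph{counting objective} gives weight one to top letters and zero to the others. For $X\subseteq N$, define
\[
g_d(X)\triangleq\min_{Y\subseteq X}\big(g(Y)+d\,|X\setminus Y|\big).
\]

\begin{lemma}\label{lem:build}
$\mathcal{L}_d(g)$ is an MPS with $\Delta=\max_y\min\{d,g(y)\}$ and $\conn\le r(\Sigma)\le g(N)$. A set of top letters is contained in a feasible word if and only if it is a $g_d$-scaffold.
\end{lemma}
\begin{proof}
Let $\alpha$ be feasible, let $z=(y,d)\in\sigma(\wa)$, and let $z'=(y,j)$ with $j<d$. If $z\in\wa$, then $z'\in\sigma(\wa)$ by the definition of feasibility. If $z'\in\wa$, there is nothing to prove. Otherwise, exchanging $z$ and $z'$ is a matroid automorphism that fixes $\wa$, so again $z'\in\sigma(\wa)$. This is compatibility.

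For $X\subseteq N$, Eq.~\ref{eq:rank} gives $\rho(X)=r(X\times[d])=g_d(X)$. This yields the value of $\Delta$ and, by Lemma~\ref{lem:fill}, the last statement. The bounds on $\conn$ and $r(\Sigma)$ are immediate from the definitions.
\end{proof}

In our NP-hardness proofs, $g(X)=\min\{R,|\Gamma(X)|\}$, where each $y\in N$ covers an explicit set of points $\Gamma(y)$ and $\Gamma(X)=\bigcup_{y\in X}\Gamma(y)$. By K\"onig's theorem, the matroid is then the rank-$R$ truncation of the transversal matroid in which $(y,j)$ is adjacent to $\Gamma(y)$. Its rank is computed by bipartite matching.

The next lemma is what produces the exact factor $d$. It lets us prove a large gap for a polymatroid with no bound on $g(y)$, and impose the bound afterwards.

\begin{lemma}\label{lem:sandwich}
Every $g$-scaffold is a $g_d$-scaffold, and $\tau(g_d)\le\tau(g)+g(N)/d$.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_k$ be distinct elements of $N$, let $X_i=\{y_1,\dots,y_i\}$, and let $a_i=g_d(X_i)-g_d(X_{i-1})$. Let $Y_i\subseteq X_i$ attain the minimum defining $g_d(X_i)$. Equivalently, $Y_i$ minimizes the submodular function $\varphi(Y)=g(Y)-d|Y|$ over the subsets of $X_i$. We may assume $Y_0\subseteq Y_1\subseteq\dots\subseteq Y_k$, because
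\[
\varphi(Y_{i-1}\cup Y_i)\le\varphi(Y_i)+\varphi(Y_{i-1})-\varphi(Y_{i-1}\cap Y_i)\le\varphi(Y_i).
\]
Using $Y_i-y_i$ as a candidate in the minimum for $X_{i-1}$, and $Y_{i-1}+y_i$ as a candidate in the minimum for $X_i$, we obtain:
\begin{enumerate}
\item if $y_i\notin Y_i$, then $a_i\ge d$;
\item if $y_i\in Y_i$, then $a_i\ge(g/(Y_i-y_i))(y_i)\ge(g/X_{i-1})(y_i)$;
\item in either case, $a_i\le(g/Y_{i-1})(y_i)$.
\end{enumerate}
Items 1 and 2 show that a $g$-scaffold is a $g_d$-scaffold.

Now suppose that all $a_i$ are positive. As $\sum_ia_i\le g(N)$, item 1 shows that at most $g(N)/d$ indices have $y_i\notin Y_i$. Consider the remaining letters in order. If $y_i$ is one of them, then the earlier ones all lie in $Y_{i-1}$, and $(g/Y_{i-1})(y_i)>0$ by item 3. So they form a $g$-scaffold, and there are at most $\tau(g)$ of them.
\end{proof}

\subsection{The Thresholds for Fixed $\Delta$}

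We reduce from \emph{Label Cover}. An instance is a biregular bipartite graph with sides $U$ and $V$, together with a map $\pi_{uv}:A\to B$ for each edge $uv$. A labeling $\psi$ gives each $u\in U$ a label in $A$ and each $v\in V$ a label in $B$. It satisfies $uv$ if $\pi_{uv}(\psi(u))=\psi(v)$. We use the following consequence of the PCP and parallel repetition theorems \cite{ALMSS98,Raz98,Fei98}.
\begin{quote}
\emph{For every $s>0$ there are fixed alphabets $A,B$ for which it is NP-hard to distinguish yes-instances, where some labeling satisfies all edges, from no-instances, where every labeling satisfies at most an $s$ fraction of them.}
\end{quote}

Fix $d\ge1$ and an integer $L\ge\max\{5,d\}$, and take $s=L^{-9}$. Replace each vertex of $U$ by $L^2|V|$ copies. This preserves biregularity and the largest satisfiable fraction of edges. Afterwards, let
\[
m=|U|,\qquad K=\frac{m}{L|V|},\qquad R=m+K|V|=\Big(1+\frac1L\Big)m .
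\]
Here $K$ is an integer and $m\ge K\ge L$.

Create one point $z_u$ for each $u\in U$, and a block $C_{v,b}$ of $K$ points for each $(v,b)\in V\times B$, all disjoint. Let $N=U\times A$ and
\[
\Gamma(u,a)=\{z_u\}\cup\bigcup_{v\text{ adjacent to }u}C_{v,\pi_{uv}(a)},\qquad g(X)=\min\{R,|\Gamma(X)|\}.
\]
The MPS is $\mathcal{L}_d(g)$. It has $\Delta=d$, since $g(y)\ge K\ge d$ for all $y$.

Given lists $A_u\subseteq A$ and $B_v\subseteq B$, call an edge $uv$ \emph{consistent} if $\pi_{uv}(A_u)\cap B_v\neq\varnothing$. The first claim is the usual list-decoding argument.

\begin{claim}
In a no-instance, suppose the lists have average size $\bar a$ on $U$ and $\bar b$ on $V$. Then
\begin{equation}\label{eq:list}
\text{the fraction of consistent edges is at most }(\bar a+\bar b+1)/L^3 .
\end{equation}
\end{claim}
\begin{proof}
By biregularity and Markov's inequality, at most a $(\bar a+\bar b)/L^3$ fraction of the edges have an endpoint whose list is longer than $L^3$. Choose a random label from every nonempty list. Each other consistent edge is satisfied with probability at least $L^{-6}$. So those edges make up at most an $sL^6=L^{-3}$ fraction.
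\end{proof}

\begin{claim}
If $\psi$ satisfies all edges, then $H_\psi=\{(u,\psi(u))\mid u\in U\}$ is a $g$-scaffold. In a no-instance, $\tau(g)\le4m/L$.
\end{claim}
\begin{proof}
The set $H_\psi$ covers exactly $m+K|V|=R$ points, and each of its letters covers a point $z_u$ that no other one covers. So every ordering of $H_\psi$ has positive marginal returns.

In a no-instance, take an ordered $g$-scaffold and let $X$ consist of all but its last letter. Then $|\Gamma(X)|<R\le2m$, so $\Gamma(X)$ contains at most $2m/K=2L|V|$ blocks. Let $B_v=\{b\mid C_{v,b}\subseteq\Gamma(X)\}$. These lists have average size at most $2L$.

Let $U'=\{u\mid z_u\in\Gamma(X)\}$. For $u\in U'$, let $A_u$ consist of one label $a$ with $(u,a)\in X$, and let the other lists on $U$ be empty. Every edge at a vertex of $U'$ is consistent. By Eq.~\ref{eq:list}, $|U'|/m\le(2L+2)/L^3\le1/L$.

Each letter of $X$ is the first to cover some point $z_u$ or some whole block. Hence the scaffold has at most $1+m/L+2m/K\le4m/L$ letters.
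\end{proof}

By Lemmas~\ref{lem:build} and~\ref{lem:sandwich}, in a yes-instance some feasible word contains $H_\psi$. In a no-instance, the number of top letters in a feasible word is at most
\begin{equation}\label{eq:beta}
\frac{4m}{L}+\frac Rd\le\beta m,\qquad\text{where }\beta\triangleq\frac1d+\frac5L\le2 .
\end{equation}

We now define a coverage objective on the same MPS. A \emph{test} consists of a vertex $v\in V$, a sequence $u_1,\dots,u_L$ of neighbors of $v$ (repetitions allowed), and a map $\phi:B\to[L]$. There are polynomially many tests, since $L$ and $|B|$ are constants. A top letter $(u,a)$ \emph{covers} the test if there is an $i$ with $u=u_i$ and $\phi(\pi_{u_iv}(a))=i$. The other letters cover nothing. Let $f(X)$ be the fraction of tests covered by $X$.

\begin{claim}
If $\psi$ satisfies all edges, then $f(H_\psi)=1$. In a no-instance, every $X\subseteq N$ with $|X|\le\beta m$ has $f(X)\le1-(1-1/L)^{\beta L}+3/L$.
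\end{claim}
\begin{proof}
In the first case, a test is covered by $(u_i,\psi(u_i))$ for $i=\phi(\psi(v))$.

In the second case, let $A_u=\{a\mid(u,a)\in X\}$. These lists have average size at most $\beta$. Draw a uniformly random test and put $P_i=\pi_{u_iv}(A_{u_i})$. By biregularity, each $u_i$ is uniform in $U$.

We first bound the probability that $P_i$ meets $P_j$, for fixed $i\ne j$. For each $v$, pick a random neighbor $u'$ and let $B_v=\pi_{u'v}(A_{u'})$. The probability in question equals the expected fraction of consistent edges, and $\E[\bar b]\le\beta$. So it is at most $(2\beta+1)/L^3$ by Eq.~\ref{eq:list}. By a union bound, $P_1,\dots,P_L$ are pairwise disjoint except with probability at most $3/L$.

The test is uncovered exactly when $\phi(b)\ne i$ for all $i$ and all $b\in P_i$. If the sets $P_i$ are disjoint, this has probability $(1-1/L)^{\sum_i|P_i|}$ over the choice of $\phi$. Since $\E\sum_i|P_i|\le\beta L$, Jensen's inequality gives
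\[
1-f(X)\ge\E\Big[(1-1/L)^{\sum_i|P_i|}\Big]-\frac3L\ge(1-1/L)^{\beta L}-\frac3L.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:np}
Fix $\varepsilon>0$ and consider MPS instances with $\Delta=d$ whose matroid is an explicit truncated transversal matroid. For $d\ge2$, it is NP-hard to approximate the maximum of a $0/1$ additive objective within $d-\varepsilon$. For $d\ge1$, it is NP-hard to approximate the maximum of a coverage function within $\gamma_d-\varepsilon$.
\end{theorem}
\begin{proof}
For fixed $L$, the construction takes polynomial time. The counting objective has optimum at least $m$ in a yes-instance, and at most $\beta m$ in a no-instance by Eq.~\ref{eq:beta}. The coverage objective has optimum $1$ in a yes-instance, and at most $1-(1-1/L)^{\beta L}+3/L$ in a no-instance. As $L\to\infty$, the two gaps tend to $d$ and $\gamma_d$.
\end{proof}

\subsection{Growing Parameters}

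We use Zuckerman's theorem \cite{Zuc07}: for every integer $k\ge3$, it is NP-hard to distinguish graphs on $q$ vertices with independence number at least $q^{1-1/k}$ from those with independence number at most $q^{1/k}$. The counting argument below follows \cite{CLN13}.

\begin{theorem}\label{thm:rank}
For every $\varepsilon\in(0,1)$, it is NP-hard to approximate additive maximization over an MPS within $r(\Sigma)^{1-\varepsilon}$, and hence within $\max\{\Delta,\conn\}^{1-\varepsilon}$.
\end{theorem}
\begin{proof}
Fix $k>2/\varepsilon$. Let $G=(V,E)$ have $q$ vertices and independence number $a$. Put $N=V^k$ and $R=q^k$. Let $\Gamma(y)$ consist of $y$ and all $z\in V^k$ such that $y_iz_i\in E$ for some $i$, and let $g(X)=|\Gamma(X)|$. Then $g_R=g$, so the optimum of the counting objective on $\mathcal{L}_R(g)$ is $\tau(g)$. We claim that
\[
a^k\le\tau(g)\le a^k+kq .
\]
If $I$ is an independent set of $G$, then no member of $I^k$ covers another, so $I^k$ is a scaffold. This is the lower bound.

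For the upper bound, take an ordered scaffold and assign to each letter $y$ a point $z\in\Gamma(y)$ that no earlier letter covers. No two letters with $z=y$ are adjacent in any coordinate. So each projection of these letters is an independent set, and there are at most $a^k$ of them. Every other letter has $y_iz_i\in E$ for some $i$. For fixed $i$, such letters have distinct coordinates $y_i$, since otherwise the earlier letter would cover the point assigned to the later one. So there are at most $kq$ other letters.

It is therefore NP-hard to distinguish $\OPT\ge R^{1-1/k}$ from $\OPT\le(k+1)R^{1/k}$. For large $q$ this gap exceeds $R^{1-\varepsilon}$. Finally, $\max\{\Delta,\conn\}\le r(\Sigma)\le R$.
\end{proof}

Theorems~\ref{thm:np} and~\ref{thm:rank} together prove Main Result~\ref{mr:np}.

\begin{remark}\label{rem:qp}
Taking $t=\lceil\log n\rceil$ in Theorem~\ref{thm:conn} gives the ratio $\max\{1,\conn/\log n\}$ in quasi-polynomial time. So this ratio is not NP-hard unless all of NP can be solved in quasi-polynomial time. This is why we turn to the oracle model for the linear bound.
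\end{remark}

\subsection{The Oracle Model}

\begin{theorem}\label{thm:oracle}
Fix integers $d\ge1$ and $s\ge t\ge1$. Consider a randomized algorithm that makes $O(n^t)$ rank queries and outputs a feasible word. There are instances with $\Delta=d$, $\conn\le ds$ and $0/1$ weights on which $\OPT$ divided by the expected value of the output is at least $d-(d-1)t/s-o(1)$, as $n\to\infty$.
\end{theorem}
\begin{proof}
Let $R=ds$, let $N$ be a set of size $n/d$, and let $H\subseteq N$ be a uniformly random set of size $R-(d-1)t$. Note that $t\le|H|\le R$. Define
\[
g^0(X)=\min\{R,\ d|X|\},\qquad g^H(X)=\min\big\{R,\ d|X|-(d-1)\max\{0,|X\cap H|-t\}\big\}.
\]
Before truncation at $R$, both functions are submodular with marginal returns in $[1,d]$. So both are polymatroids, and neither changes under the operation $g\mapsto g_d$. The systems $\mathcal{L}_d(g^0)$ and $\mathcal{L}_d(g^H)$ have the same poset, and both have $\Delta=d$ and $\conn\le R$. We use the counting objective.

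The optimum on $\mathcal{L}_d(g^0)$ is $\tau(g^0)=s$. The untruncated function defining $g^H$ increases strictly along any ordering of $H$ and ends at $|H|+(d-1)t=R$. So $H$ is a $g^H$-scaffold, and the optimum on $\mathcal{L}_d(g^H)$ is at least $|H|$.

Consider a fixed query $Q$. Both polymatroids are at least $\min\{R,|Y|\}$ on every set $Y$. So if $|\overline Q|\ge R$, then both matroids give $Q$ rank $R$, by Eq.~\ref{eq:rank}. If $|\overline Q|<R$, then the two ranks agree unless $|\overline Q\cap H|>t$, which has probability at most
\[
\binom{R}{t+1}\Big(\frac{|H|}{|N|}\Big)^{t+1}=O(n^{-t-1}).
\]
Fix the random bits of the algorithm and run it on $\mathcal{L}_d(g^0)$. By a union bound over the queries of this run, the run on $\mathcal{L}_d(g^H)$ is identical with probability $1-O(1/n)$. In that case the output has value at most $s$, and in any case it has value at most $R$. So for some $H$ the expected value of the output is at most $s+o(1)$, whereas $\OPT\ge ds-(d-1)t$.
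\end{proof}

\begin{proof}[Proof of Main Result~\ref{mr:oracle}]
If $\Lambda<2t$, the claimed bound is below one. Otherwise, apply Theorem~\ref{thm:oracle} with $s=2t$ and with $d'=\min\{d,\lfloor\Lambda/(2t)\rfloor\}$ in place of $d$. The instances have $\Delta\le d$ and $\conn\le\Lambda$. The ratio is at least $(d'+1)/2-o(1)$, and $(d'+1)/2>\frac14\min\{d,\Lambda/t\}$. Taking $d=\Lambda$ and letting $\Lambda$ grow excludes every ratio $o(\conn)$.
\end{proof}

Letting $s$ grow in Theorem~\ref{thm:oracle} also excludes the ratio $\Delta-\varepsilon$ in the oracle model, with no complexity assumption. Taking $d=2$ and $s=2t$ shows that exact optimization needs $n^{\Omega(\conn)}$ queries, which matches Theorem~\ref{thm:conn} up to the constant in the exponent.

\end{document}
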